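\documentclass{amsart}
\title{Categorification of All Stable Patterns of Kronecker Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fib}{Fib}
\newcommand{\Rep}{\underline{\rm Rep}}
\newcommand{\Perm}{\underline{\rm Perm}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ff}{\mathbf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
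\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ryba interpolated permutation modules with several large parts by module categories $\cC_\lambda$ over Deligne's category $\Rep(S_t)$, and used them to categorify the stability of Kronecker coefficients along the triples $((|\lambda|),\lambda,\lambda)$. We categorify stability along every stable triple $(\lambda,\mu,\nu)$. The construction is a $\Rep(S_t)$-balanced functor on $\cC_\lambda\times\cC_\mu\times\cC_\nu$ whose multiplicity spaces are free of finite rank over a ring of integer-valued polynomials. The specialisation maps are isomorphisms in an explicit range, and this holds with coefficients in any commutative ring. In particular, the Kronecker coefficient $g(\alpha+n\lambda,\beta+n\mu,\gamma+n\nu)$ is constant for $n\geq 2^{l(\lambda)+l(\mu)}|\alpha|$. We show that exponential dependence on the lengths cannot be avoided.
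\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
In this paper, we study categories which account for the stable values of the Kronecker coefficients $g(\alpha,\beta,\gamma)=\dim(S^\alpha\otimes S^\beta\otimes S^\gamma)^{S_N}$. A triple $\omega=(\lambda,\mu,\nu)$ of partitions of the same positive size is called stable if $g(n\omega)=1$ for all $n\geq 1$. Stembridge \cite{Stembridge} conjectured, and Sam and Snowden \cite{SS} proved, that $g(\theta+n\omega)$ is then eventually constant for every triple $\theta$. Paradan \cite{Paradan} and Pelletier \cite{Pelletier} gave other proofs, with a formula for the limit. Stable triples are plentiful. Each additive matrix gives one (Vallejo \cite{Vallejo}, Manivel \cite{Manivel}), and there are others, such as $((2,2),(2,2),(2,2))$.

\medskip\noindent
For Murnaghan's triple $((1),(1),(1))$, the limits are the tensor product multiplicities of Deligne's category $\Rep(S_t)$ at generic $t$ (see \cite{Deligne}, \cite{EA2}). Extending a construction of Harman \cite{Harman}, Ryba \cite{Ryba} defined module categories $\cC_\lambda$ over $\Rep(S_t)$ in which several parts of a permutation module become variables. The final theorem of that paper interpolates the spaces $\Hom_{S_N}(S^\alpha,X\otimes S^\beta)$, functorially in $X$, and so treats the triples $((|\lambda|),\lambda,\lambda)$. It does not give an explicit range in which specialisation is bijective. More recently, Day and Kujawa \cite{DK} determined the highest weight structure of the case with one variable part. To our knowledge, no other stable triples have been categorified.

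\medskip\noindent
Our main result, Theorem \ref{main}, treats all of them. We construct a trilinear functor $\Phi$ on $\cC_\lambda\times\cC_\mu\times\cC_\nu$ which interpolates the coinvariants $(M_1\otimes M_2\otimes M_3)_{S_N}$ of a triple tensor product. It is balanced: an object $X$ of the Deligne category may be moved from any argument to any other. From $\Phi$ we obtain multiplicity spaces $K(X;\theta)$, functorial in $X$. These all have finite rank if and only if $\omega$ is stable, and in that case they specialise isomorphically to the multiplicity spaces of symmetric groups. Several parameters are allowed, so the family of \cite{Ryba} is included. For complex parameters outside an explicit union of hyperplanes, we also obtain semisimple module categories over $\Rep(S_t)$ in which $\Phi$ decomposes with the stable Kronecker coefficients as multiplicities (Theorem \ref{semisimple}).

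\medskip\noindent
The theorem is effective, and it holds over any commutative ring. One consequence is a version of the Sam--Snowden theorem in every characteristic. Another is that, for any stable triple and any partitions $\alpha,\beta,\gamma$ of equal size,
\[
g(\alpha+n\lambda,\beta+n\mu,\gamma+n\nu)\quad\text{is constant for}\quad n\geq 2^{l(\lambda)+l(\mu)}|\alpha|.
\]
Sharper bounds are known for particular triples (see \cite{BOR}, \cite{PP}, \cite{Pelletier}). For a general stable triple, Pelletier gives a criterion in terms of semistable loci, but we know of no earlier closed bound. Ours has the correct shape: the appendix gives stable triples of size $O(m^3)$, with $l(\lambda)+l(\mu)\leq 2m+1$, for which moving one box delays stabilisation until at least the $m$-th Fibonacci number.

\medskip\noindent
The functor $\Phi$ is built from formal powers $f^s$ of a highest weight vector, a device borrowed from the theory of $b$-functions. The problem then becomes one of bounding poles along $f=0$. Like Pelletier, we use the Hilbert--Mumford criterion; the form we need goes back to Franz \cite{Franz} (see also \cite{BFGOWW}). Determinantal estimates like ours occur in \cite{BCMW}, and exponentially small weight margins for tensors in \cite{FR}. The link between Deligne categories and parabolic category $\mathcal O$ is due to Entova-Aizenbud \cite{EA1}, and is developed in \cite{DK}. We do not use the Sam--Snowden theorem.

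\medskip\noindent
The paper is arranged as follows. Section 2 fixes notation and recalls the categories $\cC_\lambda$. Section 3 constructs $\Phi$ and its specialisations. Section 4 bounds the poles of highest weight vectors, and Section 5 deduces categorified stability. The appendix shows that the stable range is not polynomial.

\section{Preliminaries}
\subsection{Weights and Stable Triples}
A weight is a finitely supported integer sequence $\alpha=(\alpha_1,\alpha_2,\ldots)$. We write $|\alpha|$ for its sum, $e_i$ for the unit vectors, and $l(\lambda)$ for the length of a partition. A triple is a tuple of weights $\theta=(\alpha,\beta,\gamma)$ with equal sums. We denote the common sum by $|\theta|$, and put
\[
\|\theta\|=\max\Big(\sum_i|\alpha_i|,\ \sum_j|\beta_j|,\ \sum_k|\gamma_k|\Big).
\]
We set $g(\theta)=0$ unless all three weights are partitions.

\medskip\noindent
Throughout, we fix nonzero triples of partitions $\omega^a=(\lambda^a,\mu^a,\nu^a)$, for $1\leq a\leq r$, with $g(\omega^a)>0$. We write
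\[
\omega=(\lambda,\mu,\nu)=\sum_a\omega^a,\qquad \omega(s)=(\lambda(s),\mu(s),\nu(s))=\sum_a s_a\omega^a,
\]
where $s=(s_1,\ldots,s_r)$. The case $r=1$ already covers every stable triple. For $n\in\ZZ^r$, the notation $n\gg0$ means that every coordinate is large.

\subsection{Schur Algebras and Highest Weight Vectors}
Let $V$ be the free abelian group on $v_1,v_2,\ldots$. The $\alpha$-weight space of $V^{\otimes N}$ is the permutation module $M^\alpha$. Let a matrix $z=(z_{ij})$ of indeterminates act by $v_j\mapsto\sum_i z_{ij}v_i$. The usual basis $\xi_q$ of the Schur algebra is determined by
\[
z^{\otimes N}=\sum_q z^q\xi_q,\qquad z^q=\prod_{i,j}z_{ij}^{q_{ij}}
\]
(see Chapter 2 of \cite{Green}). Here $\xi_q:M^\alpha\to M^\beta$ if $q$ has column sums $\alpha$ and row sums $\beta$. We call $\xi_q$ a raising map if $q$ has exactly one nonzero off-diagonal entry $q_{ij}$, and $i<j$. Together, the raising maps record the action of the matrices $1+z_{ij}E_{ij}$ with $i<j$.

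\begin{definition}
Let $X$ be a $\ZZ S_N$-module, $A$ a commutative ring, and $\theta=(\alpha,\beta,\gamma)$ a triple with $|\theta|=N$. We write $H_A(X;\theta)$ for the common kernel, on
\[
A\otimes(X\otimes M^\alpha\otimes M^\beta\otimes M^\gamma)_{S_N},
\]
of the raising maps in the last three factors. It is zero if $\theta$ has a negative entry.
\end{definition}
\noindent
By Schur--Weyl duality, $H_\QQ(X;\theta)=(X\otimes S^\alpha\otimes S^\beta\otimes S^\gamma)_{S_N}$ if $\theta$ consists of partitions, and it vanishes otherwise. In particular, $\dim H_\QQ(\ZZ;\theta)=g(\theta)$.

\medskip\noindent
Let $P=\Sym(V\otimes V\otimes V)=\ZZ[x_{ijk}]$, where $x_{ijk}$ has weight $\epsilon_{ijk}=(e_i,e_j,e_k)$. Its weight spaces are $P_\theta=(M^\alpha\otimes M^\beta\otimes M^\gamma)_{S_N}$. Each argument below involves finitely many indices, so we may restrict them to be at most some large $m$. Then $G=GL_m\times GL_m\times GL_m$ acts, with diagonal torus $T$ and upper triangular Borel subgroup $B=TU$. A superscript $U$ denotes the common kernel of the raising maps. By the universal property of the Weyl module $\Delta(\theta)$,
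\[
H_A(\ZZ;\theta)=(A\otimes P)^U_\theta=\Hom_G(\Delta(\theta),A\otimes P).
\]
For each $a$, we choose a nonzero $f_a\in P^U_{\omega^a}$ whose coefficients have no common factor. We put $f=f_1\cdots f_r$ and $\ff^n=f_1^{n_1}\cdots f_r^{n_r}$. By Gauss's lemma, $f$ is nonzero modulo every prime. It involves only variables indexed by the box
\[
\Pi=\{(i,j,k)\mid i\leq l(\lambda),\ j\leq l(\mu),\ k\leq l(\nu)\}.
\]
For a composition $\tau$, we adjoin variables $y_{cijk}$ ($c\geq1$) of weight $\epsilon_{ijk}$, on which $G$ acts through the indices $i,j,k$. Let $P_\tau$ be the $P$-module of polynomials in $x$ and $y$ which are homogeneous of degree $\tau_c$ in the $y_{cijk}$, for each $c$. For $|\theta|=N$, we have
\begin{equation}\label{finite}
(P_\tau)_\theta=(M^{(N-|\tau|,\tau)}\otimes M^\alpha\otimes M^\beta\otimes M^\gamma)_{S_N}.
\end{equation}

\subsection{The Categories $\cC_\lambda$}
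Let $\cR$ be the ring of integer-valued polynomials in $s_1,\ldots,s_r$. Fix $d\in\ZZ$ and put $t=|\omega(s)|+d$. Let $T_\lambda$ be the set of weights $\alpha$ with $|\alpha|=d$ and $\alpha_i\geq0$ for $i>l(\lambda)$.

\medskip\noindent
The objects of $\cC_\lambda$ are finite direct sums of symbols $M^{\alpha+\lambda(s)}$, with $\alpha\in T_\lambda$. A morphism space between two symbols is free over $\cR$ on elements $\xi_q$. Here $q$ has the prescribed row and column sums, $q_{ii}\in\lambda_i(s)+\ZZ$ for $i\leq l(\lambda)$, and all other entries are nonnegative integers. Composition is given by the structure constants of the Schur algebra, which are polynomials in $s$. This is the category of \cite[Definition 3.6]{Ryba} with parameter $\lambda(s)+de_1$, before passing to the Karoubian envelope. Linear functors to modules extend uniquely to that envelope, and we make this extension without comment.

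\medskip\noindent
The analogous category with one variable part is $\Perm_t$. It is generated by the objects $M(\tau)=M^{(t-|\tau|,\tau)}$. We use the following facts from Sections 3 and 4 of \cite{Ryba}.
\begin{enumerate}
\item[(a)] Let $n\in\ZZ_{\geq0}^r$, with $N=|\omega(n)|+d\geq0$. Putting $s=n$, and sending each symbol with a negative entry to zero, defines a functor $F_n$ to $\ZZ S_N$-modules.
\item[(b)] The category $\Perm_t$ is symmetric monoidal, $\cC_\lambda$ is a module category over it, and $F_n$ respects these structures. We have $M(\tau)\otimes M^{\alpha+\lambda(s)}=\bigoplus_\rho M^\rho$. The sum is over matrices $(\rho_{ci})_{c\geq0,i\geq1}$ with column sums $\alpha+\lambda(s)$ and row sums $(t-|\tau|,\tau)$, in which the $\rho_{0i}$ with $i\leq l(\lambda)$ are the variable parts.
\item[(c)] Over a field of characteristic zero, the Karoubian envelope of $\Perm_t$ is $\Rep(S_t)$.
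\item[(d)] Over such a field, the morphisms of $\cC_\lambda$ are generated by the $\xi_q$ whose only nonzero off-diagonal entry is $q_{ij}=1$. These satisfy the relations of the elements $E_{ij}\in\mathfrak{gl}_\infty$, where $E_{ii}$ acts on each object by its $i$-th part.
\end{enumerate}
We define $\cC_\mu$ and $\cC_\nu$ in the same way, with the same $s$ and $t$.

\section{Interpolation and Specialisation of Triple Tensor Products}
\noindent
In this section $\omega$ need not be stable. We introduce a formal symbol $\ff^s$ of weight $\omega(s)$.

\begin{definition}
For $\theta=(\alpha,\beta,\gamma)\in T_\lambda\times T_\mu\times T_\nu$, let
\[
\Phi(M^{\alpha+\lambda(s)},M^{\beta+\mu(s)},M^{\gamma+\nu(s)})=\cR\otimes P[f^{-1}]_\theta\,\ff^s.
\]
For $n\in\ZZ^r_{\geq0}$, let $\ev_n$ be the map from this space to $P[f^{-1}]$ which puts $s=n$.
\end{definition}

\begin{lemma}\label{density}
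Let $u$ be an element of such a space. Then $\ev_n(u)\in P$ for $n\gg0$. If $\ev_n(u)=0$ for all $n\gg0$, then $u=0$.
\end{lemma}
\begin{proof}
Write $u=\sum_j c_j(s)h_j\ff^s$, with finitely many linearly independent $h_j\in P[f^{-1}]$. For $n\gg0$, the factor $\ff^n$ clears their denominators. If $\ev_n(u)=0$ for $n\gg0$, then every $c_j$ vanishes on a Zariski-dense set.
\end{proof}
\noindent
To define $\Phi$ on morphisms, let $z$ act on the first index of the $x_{ijk}$. Since $f_a$ is a weight vector,
\[
z\cdot f_a=f_a\,(1+\sigma_a)\prod_i z_{ii}^{\lambda^a_i},
\]
where $\sigma_a\in P[f^{-1}][z_{ii}^{\pm1},z_{ij}]$ lies in the ideal generated by the off-diagonal entries of $z$. Thus $z\cdot h$ makes sense for $h\in P[f^{-1}]$, as a power series in those entries. We put
\begin{equation}\label{action}
z\cdot(h\ff^s)=(z\cdot h)\prod_i z_{ii}^{\lambda_i(s)}\prod_{a}\Big(\sum_{k\geq0}\binom{s_a}{k}\sigma_a^k\Big)\ff^s,
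\end{equation}
and let $\xi_q(h\ff^s)$ be the coefficient of $z^q$. Only finitely many $k$ contribute, so this coefficient lies in $\cR\otimes P[f^{-1}]\ff^s$. Morphisms of $\cC_\mu$ and $\cC_\nu$ act in the same way through the other two indices. For an $\cR$-algebra $A$, we write $\Phi_A=A\otimes_\cR\Phi$.

\begin{proposition}\label{functor}
These formulas define an $\cR$-trilinear functor $\Phi$ on $\cC_\lambda\times\cC_\mu\times\cC_\nu$. Let $n$ and $N$ be as in {\rm(a)}, and make a commutative ring $A$ into an $\cR$-algebra by $s=n$. Then $h\mapsto(h\ff^{-n})\ff^s$ is an injective natural transformation
\[
\iota_n:A\otimes(F_nM_1\otimes F_nM_2\otimes F_nM_3)_{S_N}\longrightarrow\Phi_A(M_1,M_2,M_3).
\]
\end{proposition}
\begin{proof}
By the binomial theorem, putting $s=n$ in \eqref{action} gives $z\cdot(h\ff^n)$. If $\ev_n(u)\in P$, then $z\cdot\ev_n(u)$ is a polynomial in $z$, so monomials with a negative exponent do not occur in it. Hence
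\begin{equation}\label{compatible}
\ev_n(\xi_q u)=F_n(\xi_q)\ev_n(u)\qquad\text{whenever }\ev_n(u)\in P.
\end{equation}
We must check that $\xi_qu$ has the right weight and does not depend on the size of $z$, that identities and composition are respected, and that the three actions commute. For a given $u$, each of these statements holds after applying $\ev_n$ with $n\gg0$, by \eqref{compatible}. So it holds by Lemma \ref{density}. Equation \eqref{compatible} also shows that $\iota_n$ is natural. Finally, $P[f^{-1}]/P$ is torsion-free, because $f$ is nonzero modulo every prime. Therefore $P\to P[f^{-1}]$ remains injective after tensoring with $A$.
\end{proof}

\begin{proposition}\label{balanced}
For $X$ in $\Perm_t$, there are isomorphisms
\[
\Phi(X\otimes M_1,M_2,M_3)\cong\Phi(M_1,X\otimes M_2,M_3)\cong\Phi(M_1,M_2,X\otimes M_3).
\]
They are natural in all four arguments, and compatible with the unit, associativity and symmetry constraints. Under $\iota_n$ they restrict to the usual isomorphisms for $S_N$.
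\end{proposition}
\begin{proof}
Take $X=M(\tau)$, and let $M_1,M_2,M_3$ be the objects indexed by $\theta$. By (b), the first space is written in variables $x_{(c,i)jk}$, and $f$ involves only those with $c=0$. Rename these $x_{ijk}$, and rename the others $y_{cijk}$. Summing over $\rho$ identifies the first space with
\begin{equation}\label{common}
\cR\otimes P_\tau[f^{-1}]_\theta\,\ff^s.
\end{equation}
Renaming $x_{i(c,j)k}$ or $x_{ij(c,k)}$ identifies the second or third space with \eqref{common} as well. On polynomials, these renamings are the usual identifications of the three spaces of coinvariants with \eqref{finite}. Naturality and the compatibilities are equalities between $\cR$-linear maps of values of $\Phi$. They hold for $S_N$, so they follow element by element from \eqref{compatible} and Lemma \ref{density}.
\end{proof}

\begin{definition}
Let $A$ be an $\cR$-algebra and $\theta=(\alpha,\beta,\gamma)\in T_\lambda\times T_\mu\times T_\nu$. The multiplicity space $K_A(X;\theta)$ is the common kernel, on
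\[
\Phi_A(X\otimes M^{\alpha+\lambda(s)},M^{\beta+\mu(s)},M^{\gamma+\nu(s)}),
\]
of the raising maps of $\cC_\lambda$, $\cC_\mu$ and $\cC_\nu$. It is a functor of $X\in\Perm_t$.
\end{definition}

\begin{lemma}\label{kernel}
We have $K_A(M(\tau);\theta)=(A\otimes P_\tau[f^{-1}])^U_\theta\,\ff^s$.
\end{lemma}
\begin{proof}
On \eqref{common}, the morphism ${\rm id}\otimes\xi_q$ is given by \eqref{action} with $z$ acting on both $x$ and $y$. Indeed, the two maps agree after evaluation at $n\gg0$. Each $\sigma_a$ vanishes when $z$ is upper triangular, since $f_a$ is $U$-invariant. So a raising map $E$ acts by $E(h\ff^s)=(Eh)\ff^s$. The same holds in the other two arguments.
\end{proof}

\section{Poles of Highest Weight Vectors}
\noindent
In this section $\omega$ is stable, and we put
\[
D=2^{l(\lambda)+l(\mu)}.
\]
Our aim is to show that the denominators in Lemma \ref{kernel} are bounded.

\medskip\noindent
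We view elements of $P$ as functions of a point $p=(p_{ijk})$. The support of $p$ is the set of $(i,j,k)$ with $p_{ijk}\neq0$. Let $\eta$ be a triple of partitions, and let $v$ be the highest weight vector of $\Delta(\eta)$. We use the following observation twice. If $J(p,v')$ is a $G$-invariant polynomial which is homogeneous of degree $j$ in $v'\in\Delta(\eta)$, then $J(-,v)$ is $U$-invariant of weight $j\eta$.

\begin{lemma}\label{anyfield}
For any field $\Bbbk$ and any $e\geq1$, the space $(\Bbbk\otimes P)^U_{e\omega}$ is spanned by $f^e$.
\end{lemma}
\begin{proof}
We may assume that $\Bbbk$ is a prime field. For $\QQ$, this is the definition of stability. In positive characteristic we use the following theorem \cite[Proposition 6 and Theorem 12]{FvdK}. If a connected split reductive group over $\ZZ$ acts rationally on a finitely generated commutative ring, then every invariant of a quotient by a stable ideal has a power which lifts to an invariant.

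\medskip\noindent
An element $h$ of our space defines a $G$-map $\Delta(e\omega)\to\Bbbk\otimes P$ with $v\mapsto h$. Equivalently, it defines an invariant $J(p,v')$, linear in $v'$, with $J(-,v)=h$. Some power $J^j$ lifts to an integral invariant, which we may take homogeneous of degree $j$ in $v'$. Evaluating the lift at $v$ gives an element of $P^U_{je\omega}=\ZZ f^{je}$. Hence $h^j\in\Bbbk f^{je}$, and $h\in\Bbbk f^e$ by unique factorisation.
\end{proof}

\begin{lemma}\label{HM}
Work over an algebraically closed field. Let $\eta$ be a nonzero triple of partitions. Suppose that every $U$-invariant polynomial of weight $j\eta$, for every $j\geq1$, vanishes at $p$. Then there exist $u\in U$ and a linear form $\psi$ on weights such that $\psi(\eta)<0$, and $\psi(\epsilon_{ijk})\geq0$ for all $(i,j,k)$ in the support of $up$.
\end{lemma}
\begin{proof}
By the observation above, every $G$-invariant of positive degree in $v'$ vanishes at $(p,v)$. The invariants of degree zero in $v'$ are constant, since $G$ contains the scalar matrices. The Hilbert--Mumford criterion \cite{MFK} therefore gives a one-parameter subgroup $\chi$ which drives $(p,v)$ to zero. This property is unchanged if we conjugate $\chi$ by an element of its parabolic subgroup. That subgroup meets $B$ in a group containing a maximal torus of $G$, so we may assume that $\chi$ lies in $u^{-1}Tu$ for some $u\in U$.

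\medskip\noindent
Now $\chi'=u\chi u^{-1}$ lies in $T$ and drives $(up,v)$ to zero. The vector $v$ has weight $\eta$, while the $(i,j,k)$ component of a point has weight $-\epsilon_{ijk}$. So $\psi=-\langle-,\chi'\rangle$ has the required signs.
\end{proof}

\begin{lemma}\label{small}
Let $S$ be a set of indices $(i,j,k)$, and let $\eta$ be a triple of partitions of lengths $l(\lambda),l(\mu),l(\nu)$. Suppose that some real linear form is negative on $\eta$ and nonnegative on $\epsilon_{ijk}$ for $(i,j,k)\in S$. Then there is such a form $\psi$ which also satisfies the following conditions.
\begin{enumerate}
\item It takes integer values on the $\epsilon_{ijk}$ with $(i,j,k)\in\Pi$.
\item We have $|\psi(\theta)|\leq D\|\theta\|$ for every triple $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\psi(\epsilon_{ijk})=\psi^1_i+\psi^2_j+\psi^3_k$, and let $\delta=D/8\geq 1/2$. We first choose the coefficients inside the box. We require integers with $|\psi^1_i|,|\psi^2_j|\leq\delta$ and $|\psi^3_k|\leq2\delta$, such that $\psi$ is negative on $\eta$ and nonnegative on $S\cap\Pi$.

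\medskip\noindent
If some $k\leq l(\nu)$ is not the third index of an element of $S\cap\Pi$, take $\psi^3_k=-1$ and all other coefficients zero. Otherwise, for any $(\psi^1,\psi^2)$, define
\[
\psi^3_k=-\min\{\psi^1_i+\psi^2_j\mid(i,j,k)\in S\cap\Pi\}.
\]
These are the least values for which $\psi$ is nonnegative on $S\cap\Pi$. As $\eta$ has nonnegative entries, the resulting function $(\psi^1,\psi^2)\mapsto\psi(\eta)$ takes a negative value. It is unchanged if a constant is added to all $\psi^1_i$ or to all $\psi^2_j$, so we normalise $\psi^1_1=\psi^2_1=0$.

\medskip\noindent
This function is linear on each closed chamber of the arrangement of hyperplanes
\[
\psi^1_i+\psi^2_j=\psi^1_{i'}+\psi^2_{j'}\qquad((i,j)\neq(i',j'))
\]
in a space of dimension $l(\lambda)+l(\mu)-2$. The hyperplanes intersect in the origin, so the chambers are pointed cones, and the function is negative on an extremal ray of one of them. The ray spans a line cut out by $l(\lambda)+l(\mu)-3$ independent equations, whose coefficient vectors have Euclidean length at most $2$. By Cramer's rule and Hadamard's inequality, the ray contains a nonzero integer vector with entries of absolute value at most $2^{l(\lambda)+l(\mu)-3}=\delta$. This vector gives the required coefficients.

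\medskip\noindent
For indices outside the box, put $\psi^1_i=\psi^2_j=3\delta$ and $\psi^3_k=2\delta$. Then $\psi(\epsilon_{ijk})\geq0$ whenever $(i,j,k)\notin\Pi$, and $|\psi(\theta)|\leq(3\delta+3\delta+2\delta)\|\theta\|=D\|\theta\|$.
\end{proof}

\begin{remark}\label{eight}
If $l(\lambda)=1$, the hyperplanes are $\psi^2_j=\psi^2_{j'}$, and every ray contains a nonzero vector with entries in $\{0,1,-1\}$. In this case $D$ may be replaced by $8$, here and in all that follows.
\end{remark}

\begin{theorem}\label{poles}
Let $\theta$ be a triple and $\tau$ a composition. Suppose that $n\in\ZZ^r$ satisfies $n_a\geq D(\|\theta\|+|\tau|)$ for all $a$. Then, for any commutative ring $A$,
\[
(A\otimes P_\tau)^U_{\theta+\omega(n)}=(A\otimes P_\tau[f^{-1}])^U_{\theta+\omega(n)}.
\]
\end{theorem}
\begin{proof}
Put $Q=P_\tau[f^{-1}]/P_\tau$ and $\kappa=\theta+\omega(n)$. It is enough to show that $(A\otimes Q)^U_\kappa=0$ for every abelian group $A$. Since $Q$ is torsion-free, this is a left exact functor of $A$, and each of its elements comes from a finitely generated subgroup of $A$. Such a subgroup has a finite filtration whose quotients embed in algebraically closed fields. We may therefore assume that $A=\Bbbk$ is an algebraically closed field.

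\medskip\noindent
Suppose that $h\in\Bbbk\otimes P_\tau[f^{-1}]$ has weight $\kappa$ and is not a polynomial, but that $uh-h$ is a polynomial for all $u\in U$. Let $\phi_1,\ldots,\phi_e$ be the distinct irreducible factors of $f$ over $\Bbbk$. As $B$ is connected, each $\phi_b$ is a $U$-invariant weight vector. Its weight $\eta_b$ is a triple of partitions and a sum of $\epsilon_{ijk}$ with $(i,j,k)\in\Pi$. After renumbering, we may write
\[
h=h_0\prod_b\phi_b^{-k_b},\qquad k_b\geq0,\quad k_1\geq1,
\]
where $h_0$ is a polynomial not divisible by $\phi_1$. Then $\phi_1$ divides $uh_0-h_0$ for all $u\in U$. Since $\phi_1$ divides some $f_a$, the weight of $h_0$ has the form
\begin{equation}\label{weight}
\theta+\sum_b m_b\eta_b,\qquad m_1\geq1+\min_a n_a.
\end{equation}
By the Nullstellensatz, there is a point $(x,y)=(p,p')$ at which $\phi_1$ vanishes, but none of $h_0,\phi_2,\ldots,\phi_e$ does.

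\medskip\noindent
Choose an integer $L>D\|\eta_1\|$, and let $\phi=\phi_1(\phi_2\cdots\phi_e)^L$. Its weight $\eta=\eta_1+L\sum_{b\geq2}\eta_b$ has the same lengths as $\omega$. Let $h'\in\Bbbk\otimes P$ be $U$-invariant of weight $j\eta$, with $j\geq1$. For large $k$, the product $h'\cdot(f^k/\phi^j)$ is a $U$-invariant polynomial of weight $k\omega$. By Lemma \ref{anyfield}, $h'$ is a scalar multiple of $\phi^j$, and so $h'(p)=0$. Lemmas \ref{HM} and \ref{small} now provide $u\in U$ and a form $\psi$ which is negative on $\eta$, nonnegative on the support of $up$, and satisfies conditions (1) and (2).

\medskip\noindent
For $b\geq2$ we have $\phi_b(up)=\phi_b(p)\neq0$. Some monomial of $\phi_b$ is therefore nonzero at $up$, so $\psi(\eta_b)$ is a nonnegative integer. If it were positive, we would have $\psi(\eta)\geq L-D\|\eta_1\|>0$. Hence
\[
\psi(\eta_b)=0\quad(b\geq2),\qquad\psi(\eta_1)\leq-1.
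\]
Since $h_0$ is $U$-invariant on the hypersurface $\phi_1=0$, we also have $h_0(up,up')\neq0$. Take a monomial of $h_0$ which is nonzero at this point. The form $\psi$ is nonnegative on the weights of its $x$ variables, and at least $-D$ on the weight of each of its $|\tau|$ remaining variables. Applying $\psi$ to \eqref{weight} gives
\[
-D|\tau|\leq\psi(\theta)-m_1\leq D\|\theta\|-1-\min_a n_a,
\]
which contradicts the hypothesis on $n$.
\end{proof}

\section{Categorified Stability for Arbitrary Stable Triples}
\noindent
We can now compare the interpolated multiplicity spaces with those of the symmetric groups.

\begin{theorem}\label{main}
Suppose that $\omega=(\lambda,\mu,\nu)$ is stable. Let $\theta\in T_\lambda\times T_\mu\times T_\nu$, and let $X$ be a finite direct sum of objects $M(\tau)$ with $|\tau|\leq w$.
\begin{enumerate}
\item The $\cR$-module $K_\cR(X;\theta)$ is free of finite rank.
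\item For an $\cR$-algebra $A$, the $A$-module $K_A(X;\theta)$ does not depend on the map $\cR\to A$. If $A$ is torsion-free over $\ZZ$, it equals $A\otimes_\cR K_\cR(X;\theta)$.
\item Suppose that $n\in\ZZ^r$ satisfies
\[
n_a\geq2^{l(\lambda)+l(\mu)}(\|\theta\|+w)\qquad(1\leq a\leq r).
\]
Let $A$ be any commutative ring, made into an $\cR$-algebra by $s=n$. Then $\iota_n$ restricts to an isomorphism, natural in $X$,
\[
H_A(F_nX;\theta+\omega(n))\cong K_A(X;\theta).
\]
\end{enumerate}
Conversely, if $\omega$ is not stable and $d=0$, then $K_\cR(M^{(t)};0)$ has infinite rank, and $g(\omega),g(2\omega),\ldots$ is unbounded.
\end{theorem}
\begin{proof}
We may take $X=M(\tau)$. The first assertion of (2) is Lemma \ref{kernel}. The second follows from that lemma, since kernels commute with flat base change.

\medskip\noindent
In (3), the hypothesis gives $|\omega(n)|\geq|d|$, so $F_n$ is defined. By \eqref{finite} and Lemma \ref{kernel}, the map in question is
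\[
(A\otimes P_\tau)^U_{\theta+\omega(n)}\longrightarrow(A\otimes P_\tau[f^{-1}])^U_\theta\,\ff^s,\qquad h\mapsto(h\ff^{-n})\ff^s.
\]
It is bijective by Theorem \ref{poles}, and natural by Proposition \ref{functor}. Taking $A=\ZZ$ shows that $P_\tau[f^{-1}]^U_\theta$ is isomorphic to a subgroup of $(P_\tau)_{\theta+\omega(n)}$, so it is free of finite rank. Tensoring with $\cR$ gives (1).

\medskip\noindent
If $\omega$ is not stable, then for some $e$ there is an $h\in P^U_{e\omega}$ which is not proportional to $f^e$. The powers of $h/f^e$ are linearly independent elements of $P[f^{-1}]^U_0$. Clearing denominators also gives $g(je\omega)\geq j+1$.
\end{proof}
\noindent
By naturality, part (3) passes to direct summands. An object $X$ of $\Rep(S_t)$ over $\QQ(s)$ is the image of an idempotent on a sum of objects $M(\tau)$. So $K(X;\theta)$ is finite dimensional, and it specialises isomorphically at every $n$ in the stated range at which this idempotent has no pole.

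\begin{corollary}\label{numerical}
Let $\omega=(\lambda,\mu,\nu)$ be stable, $\theta$ any triple, and $A$ any commutative ring. For every integer $n\geq2^{l(\lambda)+l(\mu)}\|\theta\|$, multiplication by $f$ is an isomorphism
\[
H_A(\ZZ;\theta+n\omega)\longrightarrow H_A(\ZZ;\theta+(n+1)\omega).
\]
In particular, $g(\theta+n\omega)$ is constant in this range.
\end{corollary}
\begin{proof}
Apply Theorem \ref{poles} with $r=1$ and $\tau$ empty.
\end{proof}
\noindent
When $\theta$ consists of partitions, $\|\theta\|=|\alpha|$, and we obtain the bound in the introduction. By symmetry, $\lambda$ and $\mu$ may be taken to be the two shortest partitions in $\omega$.

\begin{example}
Take $\omega^a=((a),(1^a),(1^a))$ for $1\leq a\leq r$, so that $f_a=\det(x_{1jk})_{j,k\leq a}$. The parts of $\mu(s)=\nu(s)$ are independent variables. With $\alpha=de_1$, Theorem \ref{main} interpolates
\[
\Hom_{S_N}(S^{\gamma+\mu(n)},F_nX\otimes S^{\beta+\mu(n)}),
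\]
which are the spaces of \cite[Theorem 5.4]{Ryba}. By Remark \ref{eight}, specialisation is bijective once all $n_a\geq8(\|\theta\|+w)$, whatever the number of rows. For a direction $\mu$ with repeated parts, one keeps only those $a$ with $\mu_a>\mu_{a+1}$. This is necessary, since $g((N-1,1),\mu,\mu)$ is one less than the number of distinct parts of $\mu$.
\end{example}

\begin{example}
Let $\omega=((2,2),(2,2),(2,2))$. In characteristic zero, the $SL_2^3$-invariants of a $2\times2\times2$ tensor are the polynomials in Cayley's quartic hyperdeterminant. So $\omega$ is stable, and $f$ is the hyperdeterminant. For $\theta=((1,1),(1,1),(1,1))$, all the coefficients $g(\theta+n\omega)$ vanish. Modulo $2$, however, $f$ is the square of
\[
x_{111}x_{222}+x_{112}x_{221}+x_{121}x_{212}+x_{211}x_{122},
\]
which has weight $\theta$. Thus $K_{\mathbb F_2}(M^{(t)};\theta)\neq0$, and the stable multiplicities depend on the characteristic.
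\end{example}

\noindent
Finally, we specialise $s$ to a point of $\CC^r$. We call $s$ generic for $\lambda$ if $\lambda_i(s)-\lambda_j(s)\notin\ZZ$ whenever $\lambda_i\neq\lambda_j$, where zero parts are included. For $r=1$, every irrational $s$ is generic. We call $\alpha\in T_\lambda$ dominant if $\alpha_i\geq\alpha_{i+1}$ whenever $\lambda_i=\lambda_{i+1}$. Equivalently, $\alpha+\lambda(n)$ is a partition for $n\gg0$.

\medskip\noindent
Let $W$ be a linear functor from $\cC_\lambda$ to complex vector spaces. By (d), the sum of the spaces $W(M^{\alpha+\lambda(s)})$ is a weight module for $\mathfrak{gl}_\infty$. Subfunctors are the same as submodules, and natural transformations are the same as module maps. For $m>l(\lambda)$, let $W_m$ be the sum over those $\alpha$ supported in $\{1,\ldots,m\}$. It is a $\mathfrak{gl}_m$-module. Let $\mathfrak p_m\subseteq\mathfrak{gl}_m$ be the parabolic subalgebra spanned by the $E_{ij}$ with $\lambda_i\geq\lambda_j$.

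\begin{definition}
Let $\cS_\lambda$ be the category of functors $W$ such that $\mathfrak p_m$ acts locally finitely on $W_m$ for all $m>l(\lambda)$. For $X\in\Rep(S_t)$, put $X\star W=W(X\otimes-)$.
\end{definition}

\begin{theorem}\label{semisimple}
If $s$ is generic for $\lambda$, then $\cS_\lambda$ is a semisimple module category over $\Rep(S_t)$. It has one simple object $\mathsf S^\alpha$, of highest weight $\alpha+\lambda(s)$, for each dominant $\alpha\in T_\lambda$. If $\omega$ is stable and $s$ is generic for $\lambda$, $\mu$ and $\nu$, then, naturally in $X\in\Rep(S_t)$,
\[
\Phi_\CC(X\otimes-,-,-)\cong\bigoplus_{\theta=(\alpha,\beta,\gamma)}K_\CC(X;\theta)\otimes\mathsf S^\alpha\boxtimes\mathsf S^\beta\boxtimes\mathsf S^\gamma,
\]
where the sum is over dominant $\alpha,\beta,\gamma$. The multiplicities are finite. When $X$ is the unit object, they are the stable Kronecker coefficients $\lim_{n\to\infty}g(\theta+n\omega)$.
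\end{theorem}
\begin{proof}
On $M(\tau)\otimes M^{\alpha+\lambda(s)}$, the morphism ${\rm id}\otimes E_{ij}$ equals $\sum_cE_{(c,i),(c,j)}$, as one sees by specialising. The part of $\lambda$ attached to the index $(c,i)$ is $\lambda_i$ if $c=0$, and zero otherwise. If $\lambda_i\geq\lambda_j$, every summand therefore lies in $\mathfrak p_{m'}$ for some large $m'$. So $\star$ preserves $\cS_\lambda$, and it is a module structure by (b) and (c).

\medskip\noindent
Let $W\in\cS_\lambda$. Each cyclic submodule of $W_m$ lies in the category $\mathcal O$ of $\mathfrak{gl}_m$, and so has finite length. By local finiteness, its composition factors have highest weights $\alpha+\lambda(s)$ with $\alpha$ dominant. The central character of such a factor determines the multiset
\[
\{\alpha_i+\lambda_i(s)-i\mid1\leq i\leq m\}.
\]
By genericity, two of these numbers are congruent modulo $\ZZ$ exactly when $\lambda_i=\lambda_j$. Within each congruence class they strictly decrease. Hence the central character determines $\alpha$. Simple objects of $\mathcal O$ have no self-extensions \cite[Section 3.1]{Humphreys}, so $W_m$ is semisimple.

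\medskip\noindent
A highest weight vector of $W_m$ is also killed by the $E_{ij}$ with $i<j$ and $j>m$, because its image would have a negative $j$-th part. It is therefore a highest weight vector in every $W_{m'}$ with $m'\geq m$, and generates a simple submodule of each. So it generates a simple submodule of $W$, determined by its weight. These submodules span $W$, which proves semisimplicity. The same argument applies to functors of three variables, with $\mathfrak{gl}_m$ replaced by the sum of three copies.

\medskip\noindent
Next we check local finiteness for $\Phi_\CC$. If $i\neq j$ and $\lambda_i\geq\lambda_j$, then either $i<j$, or $\lambda^a_i=\lambda^a_j$ for every $a$. In both cases $E_{ij}f_a=0$. By \eqref{action}, $E_{ij}(h\ff^{-n}\ff^s)=(E_{ij}h)\ff^{-n}\ff^s$ for a polynomial $h$, and the action on polynomials is locally finite. The other two arguments are the same.

\medskip\noindent
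To see that every dominant $\alpha$ occurs, use the functor $\Phi$ attached to the triples $(\lambda^a,\lambda^a,(|\lambda^a|))$. Since $g(\alpha+\lambda(n),\alpha+\lambda(n),(N))=1$ for $n\gg0$, the object $\Phi_\CC(-,M^{\alpha+\lambda(s)},M^{(t)})$ of $\cS_\lambda$ contains a highest weight vector of weight $\alpha+\lambda(s)$.

\medskip\noindent
Returning to $\omega$, we have shown that $\Phi_\CC(X\otimes-,-,-)$ is semisimple. Its space of highest weight vectors of weight $\theta+\omega(s)$ is $K_\CC(X;\theta)$ by definition. This gives the decomposition, and Theorem \ref{main} gives the dimensions.
\end{proof}

\appendix
\section{Failure of the Stable Range to be Polynomial}
\noindent
The exponential factor in Theorem \ref{main} and Corollary \ref{numerical} is unavoidable. Write $\Fib_m$ for the Fibonacci numbers, with $\Fib_1=\Fib_2=1$.

\begin{proposition}
For each $m\geq2$ there is a stable triple $\omega=(\lambda,\mu,\nu)$, with $l(\lambda)\leq m+1$, $l(\mu)\leq m$ and $|\omega|\leq(2m-1)m(m+1)$, such that
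\[
g(n\lambda-e_m+e_{m+1},n\mu,n\nu)
\]
is strictly less than its limit for all $0\leq n<\Fib_m$.
\end{proposition}

\noindent
We give the proof in three steps. For a Young diagram $Y$ with $k$ cells, let $f_Y$ be the determinant of the $k\times k$ matrix $(x_{ijc})$, with rows indexed by $(i,j)\in Y$ and columns by $c\leq k$. The span of the $v_i\otimes v_j$ with $(i,j)\in Y$ is stable under pairs of upper triangular matrices. So $f_Y$ is $U$-invariant, of weight $(Y,Y^T,(1^k))$. The $f_Y$ are irreducible, being generic determinants, and no two are proportional.

\medskip\noindent
{\bf Step 1: Moving a cell.}
\newline\noindent
Define integers $a_1,\ldots,a_m$ and $b_1,\ldots,b_{m-1}$, all at least $2$, by
\[
a_1=a_2=2,\quad b_1=3,\qquad b_j=a_{j-1}+a_j+1,\quad a_{j+1}=b_j+1\quad(2\leq j\leq m-1).
\]
Give the cell $(i,j)$ of the $(m+1)\times m$ rectangle the height $\sum_{i'<i}a_{i'}+\sum_{j'<j}b_{j'}$. Put $\mathbf a_i=(e_{i+1}-e_i,0,0)$ and $\mathbf b_j=(0,e_{j+1}-e_j,0)$. Each of the following $2m-1$ moves raises the height by exactly one. The right-hand column records the change in row and column sums.
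\[
\begin{array}{lll}
{\rm(i)}&(2,1)\to(1,2)&\mathbf b_1-\mathbf a_1\\
{\rm(ii)}&(3,1)\to(2,2)&\mathbf b_1-\mathbf a_2\\
{\rm(iii)}&(1,2)\to(3,1)&\mathbf a_1+\mathbf a_2-\mathbf b_1\\
{\rm(iv)}_j&(j+1,j)\to(j-1,j+1)&\mathbf b_j-\mathbf a_{j-1}-\mathbf a_j\\
{\rm(v)}_j&(j+1,j+1)\to(j+2,j)&\mathbf a_{j+1}-\mathbf b_j
\end{array}
\]
Here $2\leq j\leq m-1$. For a move $u\to u'$, let $Y$ be the Young diagram of all cells whose height is at most that of $u$. Let $Y'$ be obtained from $Y$ by replacing $u$ with $u'$. The cell $u$ is a corner of $Y$. The cells immediately above and to the left of $u'$ have smaller height than $u$, because all $a_i,b_j\geq2$. So $Y'$ is a Young diagram, and $f_{Y'}/f_Y$ has the weight listed in the table. Note that $Y'$ is not a sublevel set of the height, so it differs from the diagram $Y$ of every move.

\medskip\noindent
{\bf Step 2: The stable triple.}
\newline\noindent
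Let $f$ be the product of the $f_Y$ over the distinct diagrams $Y$ arising in Step 1, and let $\omega$ be its weight. The bounds on the lengths and size are immediate. Let $C$ be the sum of the indicator matrices of these diagrams. Since the diagrams are nested, $\omega$ consists of the row sums, the column sums, and the sorted entries of $C$.

\medskip\noindent
A nonnegative integer matrix is additive if there are real numbers $p_i,q_j$ such that $C_{ij}>C_{i'j'}$ implies $p_i+q_j>p_{i'}+q_{j'}$. The row sums, column sums and sorted entries of an additive matrix form a stable triple \cite{Vallejo}, \cite{Manivel}. Our matrix $C$ is additive, as the negative of the height shows. Hence $\omega$ is stable.

\medskip\noindent
{\bf Step 3: A pole of large order.}
\newline\noindent
The weight $\mathbf a_1$ is the sum of the weights of (ii) and (iii), and $\mathbf a_2$ is the sum of those of (i) and (iii). Also, $\mathbf a_{j+1}$ is the sum of $\mathbf a_j$, $\mathbf a_{j-1}$ and the weights of ${\rm(iv)}_j$ and ${\rm(v)}_j$. By induction, $\mathbf a_m$ is a sum of weights of moves, in which (iii) is used $\Fib_m$ times.

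\medskip\noindent
Let $h$ be the corresponding product of the ratios $f_{Y'}/f_Y$. It lies in $P[f^{-1}]^U$ and has weight $\mathbf a_m$. No numerator cancels a denominator, so $hf^n$ is not a polynomial for $n<\Fib_m$. For such $n$ and large $n'$, multiplication by $f^{n'-n}$ embeds $H_\QQ(\ZZ;\mathbf a_m+n\omega)$ in $H_\QQ(\ZZ;\mathbf a_m+n'\omega)$, and the image does not contain $hf^{n'}$. Therefore $g(\mathbf a_m+n\omega)<g(\mathbf a_m+n'\omega)$, which proves the proposition. \qed

\medskip\noindent
Since $\mathbf a_m+n\omega$ is a triple of partitions for large $n$, we have $\lambda_m>\lambda_{m+1}$, and so $\mathbf a_m+2\omega$ is already a triple of partitions. Thus, even when $\theta$ consists of partitions, no polynomial in $|\omega|$ and $|\theta|$ bounds the onset of stability. The best possible base in place of $2$ in Corollary \ref{numerical} lies between the square root of the golden ratio and $2$; we do not determine it.

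\end{document}
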